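\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Large deviations of flows and currents: a short proof]
{Large deviations of flows and currents for countable Markov chains:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the joint large deviation principle
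(LDP) of Bertini, Faggionato and Gabrielli for the empirical measure and
current of a Markov chain with countably many states. The proof covers both
the bounded weak* and the strong $L^1$ topology, under the original
hypotheses, and yields the LDP for the empirical flow as well. The transition
graph may have vertices of infinite degree. Neither the level 3 LDP nor the
decomposition of flows into cycles is needed: the argument rests on one change
of measure formula and on the law of large numbers for i.i.d.\ excursions.
\end{abstract}

\maketitle

\section{Introduction}

Let an irreducible, nonexplosive Markov chain evolve in continuous time on a
countable set $V$. Three observables summarize its path up to time $T$. The
\emph{empirical measure} $\mu_T$ records the proportion of time spent in each
state, the \emph{empirical flow} $Q_T$ the frequency of each jump, and the
\emph{empirical current} $J_T(y,z)=Q_T(y,z)-Q_T(z,y)$ the net frequency. Work
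and entropy production are linear in $J_T$, which explains the role of its
fluctuations in nonequilibrium statistical mechanics.

Under a compactness condition of Donsker--Varadhan type, Bertini, Faggionato
and Gabrielli proved that $(\mu_T,J_T)$ satisfies an LDP with an explicit rate
function \cite[Theorem 6.1]{BFG2}. The currents carry the bounded weak*
topology or, under one more condition, the strong topology. Their proof is a
contraction from the LDP for $(\mu_T,Q_T)$ of their earlier paper \cite{BFG1},
where most of the work lies. That paper gives two proofs. The direct one
requires a locally finite transition graph, and its lower bound goes through a
decomposition of divergence-free flows into cycles and an approximation by
flows of finite support. The proof for general graphs projects the level 3 LDP
of Donsker and Varadhan \cite{DV} along a discontinuous map. It then has to
identify the rate function, again by an analysis of divergence-free flows.

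\medskip

Here we prove the whole of \cite[Theorem 6.1]{BFG2} (Theorem \ref{t:current}
below) without using any result of \cite{BFG1,BFG2,DV}. Two observations take
the place of the machinery just described.

The first concerns the upper bound (Proposition \ref{p:upper}). At a vertex of
infinite degree the divergence is not weak* continuous, so test functions
cannot enforce the constraint $\div Q=0$ in the usual way. However, the
divergence of a summable flow sums to zero. A flow violating the constraint
therefore has a vertex where \emph{more enters than leaves}. A path imitating
this flow must dispose of the excess through outgoing edges of arbitrarily
small total rate, and this is superexponentially unlikely. This removes both
local finiteness and the level 3 theory.

The second concerns the lower bound (Proposition \ref{p:lower}). If $Q$ is
positive, summable and divergence-free, the chain with rates $Q(y,z)/\mu(y)$
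has a \emph{positive recurrent jump chain}, however large these rates are. Its
excursions are i.i.d., and finiteness of the rate function supplies the
integrability needed in the law of large numbers. So we can enlarge the
support of $Q$ to the whole graph, which takes only a convex combination,
instead of reducing it to a finite set.

Neither step uses a compactness condition or an invariant measure of the
original chain. The compactness conditions enter through a single tightness
estimate that serves both topologies (Theorem \ref{t:flow}).

\medskip

We close with some comments on the literature and on what is borrowed.
Exponential tilting and the Lyapunov estimate \eqref{lyap} are classical, see
\cite{DV,BFG1}. The idea of getting strong tightness by rewarding a set of
unlikely edges comes from \cite[Section 5]{BFG2}, and the edge-by-edge
minimization in Section \ref{s:current} is that of \cite[Section 6]{BFG2}.
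Making a tilted chain ergodic by a convex combination is a familiar device for
empirical measures, see \cite[Chapter 8]{DE}. A weak LDP for countable chains,
with no ergodicity assumption, goes back to de La Fortelle \cite{dF}. Jia,
Jiang and Wu \cite{JJW} extend the LDP for flows to Markov renewal processes
and weaken the condition for the strong topology; we do not treat these
extensions. They assume local finiteness, because no level 3 LDP is available
in their setting. For finite state spaces, a different approach based on
Markov bridges is due to Renger \cite{R}.

\section{Basic setting}

Let $V$ be a countable set with at least two points, and let $(X_t)_{t\ge0}$
be the Markov chain on $V$ with jump rates $r(y,z)\geq 0$, where $r(y,y)=0$.
Throughout the paper we assume:
\begin{itemize}
\item[(A1)] $r(y):=\sum_z r(y,z)<\infty$ for every $y\in V$;
\item[(A2)] the chain does not explode;
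\item[(A3)] the chain is irreducible.
\end{itemize}
We fix an arbitrary initial state $x$ and write $\bb P_x$ and $\bb E_x$ for
the corresponding law and expectation. Put $E:=\{(y,z): r(y,z)>0\}$, and let
$E_{\rm s}$ consist of the edges of $E$ and their reversals. For functions on
a countable set we write $\|f\|=\sum|f|$, $\langle f,g\rangle=\sum fg$ and
$f(A)=\sum_A f$.

\subsection{Empirical measure, flow and current}

Let $\mc P(V)$ be the set of probabilities on $V$. A \emph{flow} is an element
of the set $L^1_+(E)$ of nonnegative summable functions on $E$; it is extended
by zero off $E$. A \emph{current} is an element of the set
$L^1_{\rm a}(E_{\rm s})$ of antisymmetric summable functions on $E_{\rm s}$.
For a flow $Q$ and a current $J$ define
\[
J_Q(y,z):=Q(y,z)-Q(z,y),\qquad \div J(y):=\sum_z J(y,z),\qquad
\div Q:=\div J_Q .
\]
For $\mu\in\mc P(V)$ put $Q^\mu(y,z):=\mu(y)r(y,z)$ and
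$J^\mu(y,z):=Q^\mu(y,z)-Q^\mu(z,y)$. The empirical measure and flow are
\[
\mu_T(y):=\frac1T\int_0^T\ind(X_t=y)\,dt,\qquad
Q_T(y,z):=\frac1T\,\#\{t\le T: X_{t^-}=y,\ X_t=z\},
\]
and the empirical current is $J_T:=J_{Q_T}$. By (A2) all three have finite
support a.s. We abbreviate $Z_T:=(\mu_T,Q_T)$, a random element of
$\mc X:=\mc P(V)\times L^1_+(E)$.

\subsection{Topologies}

By Scheff\'e's lemma, weak, pointwise and $L^1$ convergence agree on
$\mc P(V)$, and we always use this topology there. On the $L^1$ space of a
countable set we use three topologies. In increasing order of strength they
are the \emph{pointwise}, the \emph{bounded weak*} and the \emph{strong}
(norm) topology. A set is bounded weak* open if its trace on each closed ball
is relatively weak* open. On a ball the weak* topology is just the pointwise
one, so closed balls are bounded weak* compact. The three topologies are
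Hausdorff and have the same Borel sets. We keep their names for the topologies
induced on flows, on currents, and on their products with $\mc P(V)$.

\subsection{Change of measure}

Call $F\colon E\to\bb R$ \emph{admissible} if
$r^F(y):=\sum_z r(y,z)e^{F(y,z)}$ is finite for all $y$. In this case let
$\bb P^F_x$ be the law of the possibly explosive chain with rates
$r(y,z)e^{F(y,z)}$, and set
\[
\Lambda_F(\mu,Q):=\langle Q,F\rangle-\langle\mu,r^F-r\rangle
\]
whenever both sums converge absolutely. Under $\bb P_x$, a path on $[0,T]$
with successive states $x=x_0,\dots,x_n$ has density
$e^{-T\langle\mu_T,r\rangle}\prod_{i=1}^n r(x_{i-1},x_i)$ with respect to
Lebesgue measure on its jump times. Multiplying by $e^{T\Lambda_F(Z_T)}$ gives
its density under $\bb P_x^F$. Hence, for Borel $\mc B\subset\mc X$,
\begin{equation}\label{tilt}
\bb E_x\big[e^{T\Lambda_F(Z_T)};\,Z_T\in\mc B\big]
=\bb P_x^F\big(\text{no explosion in $[0,T]$},\ Z_T\in\mc B\big)\le 1 .
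\end{equation}
In particular, by Markov's inequality,
\begin{equation}\label{cheb}
\bb P_x\big(\Lambda_F(Z_T)\ge b\big)\le e^{-bT},\qquad b\in\bb R,\ T>0 .
\end{equation}

\section{Local estimates for the empirical measure and flow}\label{s:local}

For $q,p\ge 0$ let
\begin{equation}\label{Phi}
\Phi(q,p):=\sup_{s\in\bb R}\big\{qs-p(e^s-1)\big\}=q\log\frac qp-q+p ,
\end{equation}
where the last expression means $p$ if $q=0$, and $+\infty$ if $q>0=p$. Define
$I\colon\mc X\to[0,+\infty]$ by
\begin{equation}\label{I}
I(\mu,Q):=
\begin{cases}
\displaystyle\sum_{(y,z)\in E}\Phi\big(Q(y,z),Q^\mu(y,z)\big)
 &\text{if }\div Q=0,\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
As $\Phi$ is a supremum of linear functions, $I$ is convex, and the convexity
inequality extends to countable convex combinations that lie in $\mc X$. The
choice $s=-1$ in \eqref{Phi} gives $(1-e^{-1})p\le\Phi(q,p)+q$, so
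\begin{equation}\label{finite}
I(\mu,Q)<\infty\quad\Longrightarrow\quad
\|Q^\mu\|=\langle\mu,r\rangle<\infty .
\end{equation}
Thus $I$ is the rate function of \cite{BFG1,BFG2}, where \eqref{finite} is
built into the definition.

\begin{proposition}\label{p:upper}
Let $(\mu,Q)\in\mc X$ and let $b<I(\mu,Q)$ be real. Then $(\mu,Q)$ has a
pointwise open neighborhood $\mc U$ such that
$\bb P_x(Z_T\in\mc U)\le e^{-bT}$ for all large $T$.
\end{proposition}

\begin{proof}
Suppose first that $\div Q=0$. By \eqref{Phi} and \eqref{I} there is a
finitely supported $F$ with
\[
\Lambda_F(\mu,Q)=\sum_{(y,z)\in E}
\Big[Q(y,z)F(y,z)-Q^\mu(y,z)\big(e^{F(y,z)}-1\big)\Big]>b .
\]
The set $\mc U:=\{\Lambda_F>b\}$ is pointwise open, and \eqref{cheb} applies.

Suppose now that $\div Q\neq0$. Since $Q$ is summable, $\sum_y\div Q(y)=0$, so
$\div Q(w)<0$ for some $w$. Let $D$ be the set of edges leaving $w$. There are
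$\delta>0$ and a finite set $A$ of edges entering $w$ such that
$Q(A)>Q(D)+\delta$. Choose $\theta>0$ with $\theta\delta\ge b+2$ and then, by
(A1), a finite set $B\subset D$ with
\[
e^\theta\sum_{(w,z)\in D\setminus B}r(w,z)\le1 .
\]
The set $\mc U:=\{(\mu',Q'):Q'(A)>Q'(B)+\delta\}$ is pointwise open and
contains $(\mu,Q)$. A path enters $w$ at most once more than it leaves it, so
$Q_T(D)\ge Q_T(A)-1/T$. Hence $Z_T\in\mc U$ forces
$Q_T(D\setminus B)\ge\delta-1/T$. Take $F:=\theta\,\ind_{D\setminus B}$, for
which $r^F-r\le1$. If $Z_T\in\mc U$ and $T\ge\theta$, then
\[
\Lambda_F(Z_T)\ge\theta(\delta-1/T)-1\ge b ,
\]
and \eqref{cheb} applies again.
\end{proof}

\begin{proposition}\label{p:lower}
If $\mc A\subset\mc X$ is strongly open and $(\mu,Q)\in\mc A$, then
\[
\varliminf_{T\to\infty}\frac1T\log\bb P_x(Z_T\in\mc A)\ge-I(\mu,Q).
\]
\end{proposition}

\begin{proof}
We may assume $I(\mu,Q)<\infty$. We first reduce to the case where $Q>0$ on
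all of $E$. Enumerate $E$. By (A3) the $k$-th edge lies on a self-avoiding
directed cycle. Let $\mu^k$ be uniform on the vertices of this cycle and let
$Q^k$ be the indicator of its edges, so that $I(\mu^k,Q^k)<\infty$. Take
weights $\alpha_k>0$ of sum one with
$\sum_k\alpha_k[\|Q^k\|+I(\mu^k,Q^k)]<\infty$. Then
$(\mu^*,Q^*):=\sum_k\alpha_k(\mu^k,Q^k)$ satisfies $Q^*>0$ and
$I(\mu^*,Q^*)<\infty$. For small $\epsilon>0$ the point
$(1-\epsilon)(\mu,Q)+\epsilon(\mu^*,Q^*)$ lies in $\mc A$, has a positive
flow, and has rate at most $I(\mu,Q)+\epsilon I(\mu^*,Q^*)$. It suffices to
prove the bound for such points.

So let $Q>0$. Then also $\mu>0$, because $I(\mu,Q)<\infty$. Put
\[
F:=\log\frac{Q}{Q^\mu},\qquad q(y):=\sum_z Q(y,z).
\]
We have $r^F=q/\mu$, so $F$ is admissible. Under $\bb P^F_x$ the jump chain
has transition probabilities $Q(y,z)/q(y)$. It is irreducible, and $\div Q=0$
says that the finite measure $q$ is invariant for it. Such a chain is
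recurrent, and an excursion from $x$ visits $y$ on average $q(y)/q(x)$ times,
the final return not being counted \cite[Theorems 1.7.6 and 1.7.7]{N}.

Under $\bb P^F_x$ the path is therefore a concatenation of i.i.d.\ excursions
from $x$. On average, an excursion spends time $\mu(y)/q(x)$ at $y$ and jumps
$Q(y,z)/q(x)$ times along $(y,z)$. Its mean duration is
$1/q(x)\in(0,\infty)$. By the strong law of large numbers there is no
explosion, and the number $N_T$ of excursions completed by time $T$ satisfies
$N_T/T\to q(x)$ a.s. Moreover,
\begin{equation}\label{lln}
\langle\mu_T,g\rangle\to\langle\mu,g\rangle,\qquad
\langle Q_T,f\rangle\to\langle Q,f\rangle\qquad\bb P^F_x\text{-a.s.}
\end{equation}
whenever $\langle\mu,|g|\rangle$ and $\langle Q,|f|\rangle$ are finite.
Indeed, we may assume $f,g\ge0$. Then each of $T\langle\mu_T,g\rangle$ and
$T\langle Q_T,f\rangle$ lies between its totals over the first $N_T$ and the
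first $N_T+1$ excursions, and the strong law applies to these totals.

Take for $f$ and $g$ the indicators of points, and also $f=1$. By Scheff\'e's
lemma, \eqref{lln} gives $Z_T\to(\mu,Q)$ strongly, $\bb P^F_x$-a.s. Next, we
have the identities
\[
QF=\Phi(Q,Q^\mu)+Q-Q^\mu,\qquad
\langle\mu,r^F\rangle=\|Q\|,\qquad\langle\mu,r\rangle=\|Q^\mu\| .
\]
Together with \eqref{finite}, they show that \eqref{lln} applies to $f=F$ and
$g=r^F-r$, and that $\Lambda_F(Z_T)\to\Lambda_F(\mu,Q)=I(\mu,Q)$,
$\bb P^F_x$-a.s. For every $\eta>0$, \eqref{tilt} now gives
\[
e^{T[I(\mu,Q)+\eta]}\;\bb P_x(Z_T\in\mc A)\ \ge\
\bb P^F_x\big(Z_T\in\mc A,\ \Lambda_F(Z_T)\le I(\mu,Q)+\eta\big)
\longrightarrow 1 . \qedhere
\]
\end{proof}

\section{Joint LDP for the empirical measure and flow}

We now state the two hypotheses of \cite{BFG2}.

\medskip\noindent
\textbf{Condition $\mathbf{C(\sigma)}$.} \emph{There are functions
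$u_n\colon V\to(0,\infty)$, $n\geq 1$, such that:}
\begin{itemize}\itshape
\item[(i)] $\sum_z r(y,z)u_n(z)<\infty$ for all $y$ and $n$;
\item[(ii)] $c:=\inf_{n,y}u_n(y)>0$;
\item[(iii)] $C_y:=\sup_n u_n(y)<\infty$ for all $y$;
\item[(iv)] the functions $v_n(y):=\sum_z r(y,z)[1-u_n(z)/u_n(y)]$ have a
pointwise limit $v\colon V\to\bb R$;
\item[(v)] the set $\{v\le\ell\}$ is finite for all $\ell\in\bb R$;
\item[(vi)] $v\ge\sigma r-C$ for some constant $C>0$.
\end{itemize}

\medskip\noindent
\textbf{Condition S.} \emph{There are a set $\hat E\subset E$ and constants
$a_0,\gamma>0$ such that, for each $a\in(0,a_0)$, some $W\subset E$ has the
following properties:}
\begin{itemize}\itshape
\item[(1)] $E\setminus W$ is finite;
\item[(2)] if an edge of $W$ starts at $y$, then
$\sum_{z:(y,z)\in\hat E}r(y,z)<a\,r(y)$;
\item[(3)] every finite path in $(V,E)$ starting at $x$ makes at least
$\gamma$ times as many steps in $\hat E\cap W$ as it makes in $W$.
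\end{itemize}

\medskip\noindent
Condition S is hypothesis (iii) of \cite[Theorem 5.2]{BFG2} for the initial
state $x$. Hypotheses (i) and (ii) of that theorem will not be needed.

\begin{theorem}\label{t:flow}
Assume (A1)--(A3) and Condition $C(\sigma)$ with $\sigma>0$, and give $\mc X$
the bounded weak* topology. Then under $\bb P_x$ the pair $(\mu_T,Q_T)$
satisfies the LDP with the good convex rate function $I$. That is, the sets
$\{I\le b\}$ are compact, and for closed $\mc C$ and open $\mc A$
\[
\varlimsup_{T\to\infty}\frac1T\log\bb P_x(Z_T\in\mc C)\le-\inf_{\mc C}I,
\qquad
\varliminf_{T\to\infty}\frac1T\log\bb P_x(Z_T\in\mc A)\ge-\inf_{\mc A}I .
\]
If Condition S also holds, the same is true in the strong topology.
\end{theorem}

\begin{proof}
We claim that in both cases there is, for each $\ell>0$, a compact set
$\mc K_\ell\subset\mc X$ with
\begin{equation}\label{tight}
\bb P_x(Z_T\notin\mc K_\ell)\le(1+C_x/c)\,e^{-\ell T},\qquad T>0 .
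\end{equation}

The function $F(y,z):=\log[u_n(z)/u_n(y)]$ is admissible, and by telescoping
\[
T\Lambda_F(Z_T)=\log\frac{u_n(X_T)}{u_n(x)}+T\langle\mu_T,v_n\rangle .
\]
So \eqref{tilt} gives $\bb E_x e^{T\langle\mu_T,v_n\rangle}\le C_x/c$. Since
$\mu_T$ has finite support, Fatou's lemma yields
\begin{equation}\label{lyap}
\bb E_x\,e^{T\langle\mu_T,v\rangle}\le C_x/c .
\end{equation}
Let $G\colon E\to[1,\infty)$ be any function with $r^G\le4r$, and put
$M:=\ell+3(\ell+C)/\sigma$. If $\langle\mu_T,v\rangle\le\ell$ and
$\langle Q_T,G\rangle>M$, then (vi) gives
$\Lambda_G(Z_T)\ge M-3\langle\mu_T,r\rangle\ge\ell$. By \eqref{lyap} and
\eqref{cheb}, outside an event of probability at most
$(1+C_x/c)e^{-\ell T}$ we thus have
\begin{equation}\label{good}
\langle\mu_T,v\rangle\le\ell\qquad\text{and}\qquad
\langle Q_T,G\rangle\le M .
\end{equation}
The set $\{\mu:\langle\mu,v\rangle\le\ell\}$ is compact: as $v\ge-C$, it is
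tight by (v) and closed by Fatou's lemma. It remains to choose $G$ so that
\eqref{good} confines $Q_T$ to a compact set.

For the bounded weak* topology take $G=1$, since closed balls are compact. For
the strong topology pick $a_n\in(0,a_0)$ with $\sum_{n\ge1}e^na_n\le1$. Let
$W_n$ be the corresponding sets in Condition S, and take
\[
G:=\log\Big(e+\sum_{n\ge1}e^n\,\ind_{\hat E\cap W_n}\Big).
\]
By (2), $r^G\le(e+\sum_ne^na_n)\,r\le4r$; in particular $G$ is finite. Since
$G\ge n$ on $\hat E\cap W_n$, property (3) gives
$\gamma n\,Q_T(W_n)\le\langle Q_T,G\rangle$. So \eqref{good} places $Q_T$ in
\[
\big\{Q\in L^1_+(E):\ \|Q\|\le M,\ \ Q(W_n)\le M/(\gamma n)
\text{ for all }n\ge1\big\}.
\]
This set is closed and bounded, and by (1) it has uniformly small tails. It is
therefore strongly compact, and \eqref{tight} is proved.

The rest is the usual passage from local to global bounds. The lower bound is
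Proposition \ref{p:lower}. For the upper bound take $b<\inf_{\mc C}I$ and
$\ell>\max\{b,0\}$. Finitely many neighborhoods from Proposition
\ref{p:upper} cover $\mc C\cap\mc K_\ell$, so
$\bb P_x(Z_T\in\mc C)=O(e^{-bT})$.

Finally, let $b\geq 0$. If $I(\mu,Q)>b'>b$, take the neighborhood $\mc U$ that
Proposition \ref{p:upper} provides for $b'$. By Proposition \ref{p:lower},
$I\ge b'$ on $\mc U$. Hence $\{I\le b\}$ is closed. In the same way
\eqref{tight} gives $I\ge\ell$ off $\mc K_\ell$. So $\{I\le b\}$ is contained
in $\mc K_{b+1}$, and is compact.
\end{proof}

\section{Joint LDP for the empirical measure and current}\label{s:current}

For $\mu\in\mc P(V)$, a current $J$ and $(y,z)\in E_{\rm s}$, put
\begin{align*}
a^\mu(y,z)&:=2\sqrt{\mu(y)\mu(z)r(y,z)r(z,y)},\\
Q^{J,\mu}(y,z)&:=\tfrac12\Big(J(y,z)+\sqrt{J(y,z)^2+a^\mu(y,z)^2}\,\Big).
\end{align*}
For $u,\bar u\in\bb R$ and $a>0$ let
\[
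\Psi(u,\bar u;a):=u\Big[\arcsinh\frac ua-\arcsinh\frac{\bar u}a\Big]
-\sqrt{a^2+u^2}+\sqrt{a^2+\bar u^2},
\]
and let $\Psi(u,\bar u;0):=\Phi(u_+,\bar u_+)+\Phi(u_-,\bar u_-)$, where
$u_\pm:=\max\{\pm u,0\}$. In \cite{BFG2} the value at $a=0$ is written
$\Phi(u,\bar u)$. Our definition agrees with this where it makes sense, namely
for $u,\bar u\ge0$, and also covers the negative arguments that occur in a sum
over $E_{\rm s}$.

\begin{theorem}[{\cite[Theorem 6.1]{BFG2}}]\label{t:current}
Assume (A1)--(A3) and Condition $C(\sigma)$ with $\sigma>0$, and give
$L^1_{\rm a}(E_{\rm s})$ the bounded weak* topology. Then under $\bb P_x$ the
pair $(\mu_T,J_T)$ satisfies the LDP on
$\mc P(V)\times L^1_{\rm a}(E_{\rm s})$ with a good convex rate function
$\tilde I$. One has $\tilde I(\mu,J)=+\infty$ unless
\begin{equation}\label{nec}
\div J=0,\qquad\langle\mu,r\rangle<\infty,\qquad
J(y,z)\ge0\ \text{ if }(y,z)\in E,\ (z,y)\notin E .
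\end{equation}
If \eqref{nec} holds, then
\begin{equation}\label{formula}
\tilde I(\mu,J)=I(\mu,Q^{J,\mu})
=\frac12\sum_{(y,z)\in E_{\rm s}}
\Psi\big(J(y,z),J^\mu(y,z);a^\mu(y,z)\big).
\end{equation}
If Condition S also holds, the same is true in the strong topology.
\end{theorem}

\begin{proof}
The linear map $Q\mapsto J_Q$ is pointwise continuous and satisfies
$\|J_Q\|\le2\|Q\|$. It is therefore continuous for the bounded weak*
topologies and for the strong ones. By the contraction principle
\cite[Theorem 4.2.1]{DZ}, a continuous map between Hausdorff spaces carries an
LDP with good rate function to another such LDP, the new rate being the
infimum of the old one over fibers. Theorem \ref{t:flow} thus gives both LDPs,
with
\[
\tilde I(\mu,J)=\inf\big\{I(\mu,Q):Q\in L^1_+(E),\ J_Q=J\big\}.
\]
This function is convex because $I$ is convex and the constraint is linear.
The necessity of \eqref{nec} follows from \eqref{I}, \eqref{finite} and the
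definition of $J_Q$.

Assume \eqref{nec}. Then $Q^{J,\mu}$ vanishes off $E$, and
\[
0\le Q^{J,\mu}(y,z)\le|J(y,z)|+Q^\mu(y,z)+Q^\mu(z,y).
\]
So $Q^{J,\mu}$ is a flow, and its current is $J$. Fix $(y,z)\in E_{\rm s}$ and
write $u=J(y,z)$, $p=Q^\mu(y,z)$, $p'=Q^\mu(z,y)$. Any flow $Q$ with $J_Q=J$
is divergence-free, and the pair $\{y,z\}$ contributes to $I(\mu,Q)$ the
amount
\begin{equation}\label{pair}
\Phi(q,p)+\Phi(q',p'),\qquad\text{where }q=Q(y,z),\quad q'=Q(z,y).
\end{equation}
We minimize \eqref{pair} on the half-line $\{q,q'\ge0,\ q-q'=u\}$. If $pp'>0$,
it is convex there, with derivative $\log[qq'/(pp')]$. If $pp'=0$, it is
infinite unless $qq'=0$. In both cases the minimum is attained at the unique
point with $qq'=pp'$, which is $q=Q^{J,\mu}(y,z)$, $q'=Q^{J,\mu}(z,y)$. This
proves the first equality in \eqref{formula}.

To evaluate the minimum, let $\bar u=p-p'$ and $a=2\sqrt{pp'}$. If $a=0$, then
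$(q,q')=(u_+,u_-)$ and $(p,p')=(\bar u_+,\bar u_-)$, so \eqref{pair} equals
$\Psi(u,\bar u;0)$. If $a>0$, then $(q,q')=\frac a2(e^s,e^{-s})$ and
$(p,p')=\frac a2(e^{\bar s},e^{-\bar s})$, where $a\sinh s=u$ and
$a\sinh\bar s=\bar u$. So \eqref{pair} equals
\[
u(s-\bar s)-a\cosh s+a\cosh\bar s=\Psi(u,\bar u;a).
\]
Each pair $\{y,z\}$ occurs twice in $E_{\rm s}$, and the second equality
follows.
\end{proof}

\section{An example}

The following chain shows that the difficulty handled in the second half of
Proposition \ref{p:upper} does occur under the hypotheses of Theorem
\ref{t:current}. Let $V=\{0,1,2,\dots\}$, with nonzero rates
\[
r(1,0)=1,\qquad r(0,k)=2^{-k},\qquad r(k,1)=k\qquad(k\ge2).
\]
The chain is irreducible and visits $0$ at every third jump, so (A1)--(A3)
hold. Let every $u_n$ equal $1$ on $\{0,1\}$ and $2$ elsewhere. Then
$v(0)=-1/2$, $v(1)=0$ and $v(k)=k/2$ for $k\geq 2$, so Condition $C(1/2)$
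holds.

The unit flows along the cycles $0\to k\to1\to0$ are divergence-free. As
$k\to\infty$ they converge, in the bounded weak* topology, to the unit flow on
the single edge $(1,0)$, which is not. Hence no continuous function separates
this limit from the divergence-free flows. The proof of Proposition
\ref{p:upper} excludes it by taking $w=0$: a path imitating it must keep
leaving $0$ along edges $(0,k)$ with $k$ large, and the total rate of these
edges is small.

\end{document}
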